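\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\res}{{\restriction}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\stmt}[2]{\begin{equation}\label{#1}%
\parbox{.85\textwidth}{#2}\end{equation}}

\begin{document}

\title{Closed subgroups of uncountable symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a set of infinite cardinality $\kappa,$ and $G$ a subgroup of $S=\Sym(\Omega)$ closed in the function topology. Call a subgroup of $S$ \emph{narrow} if there is a regular cardinal $\lambda\leq\kappa$ such that all its orbits have cardinality $<\lambda.$ For $\kappa=\aleph_0,$ a theorem of Bergman and Shelah amounts to the following criterion:
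\\[2pt]
$(*)$~$S$ is finitely generated over $G$ if and only if $G$ has no narrow subgroup of index $\leq\kappa.$
\\[2pt]
They asked whether there is a simple criterion when $\kappa$ is uncountable. We prove in ZFC that $(*)$ holds for every closed $G$ if $\kappa$ is a strong limit cardinal of countable cofinality, such as $\beth_\omega,$ and fails for some closed $G$ if $\kappa>\aleph_1$ has uncountable cofinality. Thus under GCH, for $\kappa\neq\aleph_1,$ the criterion is valid exactly when $\cf(\kappa)=\omega.$ For regular uncountable $\kappa$ we show that finite generation of $S$ over a closed group can be destroyed by a forcing which changes neither the group nor the sequences of length $<\kappa.$

The positive result rests on a separation theorem for closed groups of any degree: if such a group has an orbit of cardinality $>2^{(2^\nu)^+},$ with $\nu$ infinite, then some set of cardinality $\nu$ has $\nu$ pairwise disjoint translates.
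\end{abstract}
\maketitle

\section{Introduction.}\label{S.intro}

Let $\Omega$ be an infinite set, $\kappa=|\Omega|,$ and $S=\Sym(\Omega).$ For $G\leq S,$ write $G\approx S$ if $S$ is generated by $G$ and finitely many further elements. By results of Macpherson and Neumann \cite[Theorem~1.1]{MN} and Galvin \cite[Theorem~5.7]{FG}, one gets the same notion on replacing ``finitely many'' by ``at most $\kappa$'' or by ``one''.

For countable $\Omega,$ Bergman and Shelah \cite[Theorem~11]{BS} proved that a closed subgroup $G$ satisfies $G\approx S$ precisely when the pointwise stabilizer in $G$ of each finite set has an infinite orbit. (This is the case $\kappa=\aleph_0$ of $(*).$ Such a stabilizer has countable index, and by \cite[Lemma~3 and Theorem~6]{BS} no group with a narrow subgroup of countable index is $\approx S.)$ In \cite[\S12]{BS} they ask whether there are simple criteria for $G\approx S$ when $G$ is closed and $\Omega$ is uncountable. The later work on their relation that we know of, such as \cite{MMP} and \cite{MMMP}, concerns countable $\Omega.$

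We shall see that the answer depends on the cofinality of $\kappa.$ Our main result, Theorem~\ref{T.main}, establishes $(*)$ for all uncountable strong limit cardinals of countable cofinality. It also gives a second criterion there: $G\approx S$ if and only if some set of cardinality $\kappa$ has more than $\kappa$ pairwise almost disjoint translates. As an application, we extend to these cardinals the theorem of Macpherson and Praeger \cite{MP} that a subgroup which is not highly transitive lies in a maximal subgroup of $S.$ In the other direction, Theorem~\ref{T.fail} refutes $(*)$ for every $\kappa>\aleph_1$ of uncountable cofinality. Theorem~\ref{T.force} shows that for regular uncountable $\kappa,$ no other condition on the orbits of stabilizers of sets of cardinality $<\kappa$ can be proved to do the job.

Two obstacles separate Theorem~\ref{T.main} from the countable case. First, a construction of length $\omega$ now has to move infinitely many points at each step, and a large orbit does not in general allow this. For instance, the finitary symmetric group moves no infinite set off itself. We show in \S\ref{S.sep} that closed groups cannot behave in this way. Second, the construction in \cite{BS} takes place inside stabilizers of larger and larger sets, but here the stabilizer of a countable set can be trivial although $G\approx S.$ We deal with this in \S\ref{S.narrow}, where it is the smallness of the stabilizer that drives the argument.

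The main theorem is proved in \S\S\ref{S.defs}--\ref{S.narrow}, and the negative results in \S\S\ref{S.fail}--\ref{S.force}. The cases we have not settled are listed in \S\ref{S.q}.

\section{Definitions, conventions, and basic observations.}\label{S.defs}

Our notation is that of \cite{BS}. Permutations act on the right, and $G_{(\Gamma)}$ is the pointwise stabilizer of $\Gamma$ in $G.$ A subgroup $G\leq S$ is \emph{closed} if it contains every $f\in S$ that agrees on each finite set with some member of $G.$ If $G$ is closed, so is every $G_{(\Gamma)}.$

From now on $\kappa=|\Omega|$ is uncountable. A set is \emph{small} if it has cardinality $<\kappa,$ and \emph{large} if it has cardinality $\kappa.$ Two large sets are \emph{almost disjoint} if their intersection is small. Narrow subgroups were defined in the abstract. For singular $\kappa,$ they are the subgroups whose orbits have cardinalities bounded by a single cardinal $<\kappa.$ A family of maps is \emph{separated on} a set $B$ if any two of its members differ at every point of $B.$

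We use the following form of \cite[Lemma~2.4]{MN}; see \cite[\S5]{BS}.
\stmt{x.MN}{If $H\leq S,$ and there is a large $\Sigma\subseteq\Omega$ such that every permutation of $\Sigma$ extends to an element of $H,$ then $H\approx S.$}
We also need two combinatorial facts.
\stmt{x.greedy}{If $\theta$ is infinite, $|B|<\theta,$ and $\theta$ permutations are separated on $B,$ then $\theta$ of them carry $B$ to pairwise disjoint sets.}
\stmt{x.delta}{If $\lambda$ is infinite and $|\Gamma|\leq\lambda,$ then any family of $(2^\lambda)^+$ permutations has a subfamily of the same cardinality whose members, at each point of $\Gamma,$ are either all equal or pairwise different.}
For (\ref{x.greedy}), choose the permutations one at a time. Each pair consisting of a point of $B$ and a point already used rules out at most one candidate. Statement (\ref{x.delta}) is the $\Delta$-system lemma, applied to the graphs of the restrictions to $\Gamma.$ For that lemma and other standard set theory, see \cite{J}.

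The next lemma gives one direction of $(*),$ for arbitrary subgroups.

\begin{lemma}\label{L.narrow}
Suppose that each member of a family of at most $\kappa$ subgroups of $S$ has a narrow subgroup of index $\leq\kappa.$ Then this family, together with any $\kappa$ further elements, generates a proper subgroup of $S.$
\end{lemma}
\begin{proof}
Cyclic groups are narrow, so the subgroup in question is generated by at most $\kappa$ narrow subgroups. Finitely many narrow subgroups generate a narrow one, since we can use one uncountable regular $\lambda\leq\kappa$ for all of them. Hence our subgroup is a union of narrow subgroups $H_i$ $(i<\kappa).$ Choose recursively pairwise disjoint pairs $\{\alpha_i,\beta_i\}$ with $\beta_i\notin\alpha_iH_i.$ A permutation that interchanges $\alpha_i$ and $\beta_i$ for every $i$ lies in no $H_i.$
\end{proof}

When $\cf(\kappa)=\omega,$ the hypothesis of (\ref{x.MN}) can be weakened.

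\begin{lemma}\label{L.product}
Let $\Delta_n$ $(n\in\omega)$ be disjoint infinite subsets of $\Omega$ whose cardinalities $\lambda_n$ increase to $\kappa.$ Suppose that every permutation of $\bigcup_n\Delta_n$ preserving each $\Delta_n$ extends to an element of the subgroup $H\leq S.$ Then $H\approx S.$
\end{lemma}
\begin{proof}
Partition $\Delta_n$ into sets $\Sigma_n$ and $R_n$ of cardinality $\lambda_n,$ and sets $P_{n,m}$ $(m\in\omega)$ of cardinality $\min(\lambda_n,\lambda_m).$ Take $x\in S$ carrying each $P_{n,m}$ onto $P_{m,n},$ and let $\Sigma=\bigcup_n\Sigma_n.$

Let $f\in\Sym(\Sigma).$ There is $u\in H$ such that $\alpha u\in P_{n,m}$ whenever $\alpha\in\Sigma_n$ and $\alpha f\in\Sigma_m.$ Indeed, there are at most $|P_{n,m}|$ such $\alpha,$ and an injection between subsets of $\Delta_n-R_n$ extends to a permutation of $\Delta_n.$ For such $\alpha,$ both $\alpha ux$ and $\alpha f$ lie in $\Delta_m-R_m.$ So there is likewise $v\in H$ with $\alpha uxv=\alpha f$ for all $\alpha\in\Sigma.$ Now apply (\ref{x.MN}) to $\langle H\cup\{x\}\rangle.$
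\end{proof}

\section{Large orbits of closed groups.}\label{S.sep}

P.~M.~Neumann's separation lemma \cite{PN} implies that a finite set of points with infinite orbits has infinitely many pairwise disjoint translates. As noted in the introduction, large orbits need not provide any infinite set with this property. For closed groups they do, with no restriction on $|\Omega|.$ The proof produces an element of small support from commutator-like products, in the spirit of the classical arguments that produce $3$-cycles.

\begin{theorem}\label{T.sep}
Let $\nu$ be an infinite cardinal, $\lambda=(2^\nu)^+,$ and $\mu=(2^\lambda)^+.$ If a closed subgroup $G\leq\Sym(\Omega)$ has an orbit of cardinality $\geq\mu,$ then some subset of $\Omega$ of cardinality $\nu$ has $\nu$ pairwise disjoint translates under $G.$
\end{theorem}
\begin{proof}
Suppose there is no such subset, and let $\alpha$ be a point of the given orbit.

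For $D\subseteq\Gamma\subseteq\Omega,$ call $D$ \emph{free in} $\Gamma$ if some $\mu$ elements of $G_{(\Gamma-D)}$ are separated on $D.$ By (\ref{x.greedy}) and our supposition, this implies $|D|<\nu.$ If $\alpha\in\Gamma$ and $|\Gamma|\leq\lambda,$ then some set containing $\alpha$ is free in $\Gamma.$ To see this, apply (\ref{x.delta}) to $\mu$ elements of $G$ with distinct values at $\alpha,$ and multiply the resulting subfamily on the right by the inverse of one of its members.

We claim that there is a single set $D\ni\alpha,$ with $|D|<\nu,$ which is free in every $\Gamma\supseteq D$ of cardinality $\leq\lambda.$ If not, choose for each $D\ni\alpha$ of cardinality $<\nu$ a set $\Gamma(D)\supseteq D$ of cardinality $\leq\lambda$ in which $D$ is not free. Since $\lambda^\nu=\lambda,$ closing off in $\nu^+$ steps gives a set $\Gamma\ni\alpha$ of cardinality $\leq\lambda$ that contains $\Gamma(D)$ whenever it contains $D.$ Some $D\ni\alpha$ is free in $\Gamma,$ hence in the subset $\Gamma(D),$ a contradiction.

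Fix $D$ as in the claim. By (\ref{x.greedy}),
\stmt{x.D}{for every $\Gamma\subseteq\Omega-D$ with $|\Gamma|\leq\lambda,$ the set $D$ has $\mu$ pairwise disjoint translates under $G_{(\Gamma)}.$}
In particular, we can choose $f_k\in G$ $(k<\lambda)$ with the sets $Df_k$ pairwise disjoint. We show next that for some $k\neq k',$ the element $f=f_kf_{k'}^{-1}$ has the following property.
\stmt{x.f}{For every $\Gamma\subseteq\Omega-D$ with $|\Gamma|\leq\lambda,$ there is $u\in G_{(\Gamma)}$ such that $f$ fixes $Du$ pointwise.}
Otherwise, choose a counterexample for each pair $(k,k'),$ and let $\Gamma$ be the union of these $\lambda$ sets. Then for every $u\in G_{(\Gamma)},$ the restrictions $f_k\res Du$ are distinct. As $\lambda>\nu^\nu,$ some point $\beta_u\in Du$ has more than $\nu$ images under the $f_k.$ Choose $K_u\subseteq\lambda$ of cardinality $\nu^+$ such that the points $\beta_uf_k$ $(k\in K_u)$ are distinct. By (\ref{x.D}) there are $\mu$ elements $u\in G_{(\Gamma)}$ with the sets $Du$ pairwise disjoint. Since $\mu>2^\lambda,$ we can find $\nu$ of them with the same set $K_u=K.$ The corresponding points $\beta_u$ form a set of cardinality $\nu$ on which the $f_k$ $(k\in K)$ are separated. By (\ref{x.greedy}), this contradicts our supposition.

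So fix such an $f,$ and put $E=Df,$ which is disjoint from $D.$ Let $t$ be the permutation that interchanges $\delta$ and $\delta f$ for each $\delta\in D$ and fixes all other points. We shall show that $t\in G.$

Let $\Gamma$ be a finite set disjoint from $D\cup E.$ The set
$$\Gamma'=\Gamma\cup E\cup(\Gamma\cup D)f^{-1}$$
is disjoint from $D.$ By (\ref{x.f}), take $u\in G_{(\Gamma')}$ such that $f$ fixes $Du$ pointwise. Since $f$ moves every point of $D,$ the set $Du$ is disjoint from $D.$ So we can also take $v\in G_{(\Gamma'\cup Du)}$ such that $f$ fixes $Dv$ pointwise. Put $u'=f^{-1}uf$ and $v'=f^{-1}vf.$ Both fix $\Gamma\cup D$ pointwise, and $v'$ also fixes $Du$ pointwise. For $\delta\in D$ we have $\delta fu'=\delta u$ and $\delta fv'=\delta v.$ Hence the successive factors of $u\,v'\,v^{-1}u'^{-1}$ act as follows:
$$\delta\mapsto\delta u\mapsto\delta u\mapsto\delta u\mapsto\delta f,\qquad
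\delta f\mapsto\delta f\mapsto\delta v\mapsto\delta\mapsto\delta.$$
All four factors fix $\Gamma$ pointwise, so their product agrees with $t$ on $D\cup E\cup\Gamma.$ As $G$ is closed, $t\in G.$

Finally, let $I=\nu\times\nu,$ and use (\ref{x.D}) to choose $u_i\in G_{(E)}$ $(i\in I)$ with the sets $Du_i$ pairwise disjoint. The conjugate $t_i=u_i^{-1}tu_i$ interchanges $\delta u_i$ with $\delta f$ for each $\delta\in D,$ and moves nothing else. So for $i\neq j,$ the element $t_it_jt_i$ interchanges each $\delta u_i$ with $\delta u_j$ and moves nothing else. Being closed, $G$ therefore contains, for every $\pi\in\Sym(I),$ the permutation which sends each $\delta u_i$ to $\delta u_{i\pi}$ and fixes all other points. But then $\bigcup_{i\in\nu\times\{0\}}Du_i$ has cardinality $\nu$ and has $\nu$ pairwise disjoint translates, a contradiction.
\end{proof}

\section{Schemes.}\label{S.schemes}

In this section and the next two, $\kappa$ is an uncountable strong limit cardinal of countable cofinality. By a \emph{ladder} we mean a sequence of infinite cardinals $\kappa_n<\kappa$ with supremum $\kappa$ and with $\kappa_{n+1}\geq2^{\kappa_n}.$ For each infinite $\rho<\kappa$ there is a ladder with $\kappa_n^\rho=\kappa_n$ for all $n$: take $\kappa_n=2^{\theta_n}$ for suitable $\theta_n\geq\rho.$

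\begin{definition}\label{D.scheme}
A \emph{scheme} for $G\leq S$ consists of a nonempty set $T$ of at most $\kappa$ finite sequences, closed under initial segments; partial injections $p_\sigma$ of $\Omega$ $(\sigma\in T)$ such that $p_\tau$ extends $p_\sigma$ whenever $\tau$ extends $\sigma;$ and a small family $\mathcal B$ of subsets of $\Omega.$ We require:
\\[2pt]
{\rm(i)}~For each infinite branch of $T,$ some element of $G$ extends all the maps $p_\sigma$ along that branch.
\\[2pt]
{\rm(ii)}~For each $\sigma\in T$ and each infinite $\mu<\kappa,$ there are a set $B\in\mathcal B$ with $|B|\geq\mu,$ and $\mu$ proper extensions $\tau\in T$ of $\sigma,$ such that the maps $p_\tau$ are defined and separated on $B.$
\end{definition}

The next lemma plays the role of \cite[Lemma~10]{BS}, from which we take the idea of conjugating one prepared permutation by varying elements of $G.$ The diagonal argument in it follows the proof of \cite[Theorem~1.1]{MN}.

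\begin{lemma}\label{L.scheme}
If $G$ has a scheme, then $G\approx S,$ and some large subset of $\Omega$ has $2^\kappa$ pairwise almost disjoint translates under $G.$
\end{lemma}
\begin{proof}
Take a ladder with $\kappa_0\geq(|\mathcal B|+\aleph_0)^{\aleph_0},$ and write $T$ as an increasing union of sets $T_n$ with $|T_n|\leq\kappa_n.$ Let $J_n$ be the set of pairs $(n,B)$ with $B\in\mathcal B$ and $|B|>\kappa_n.$ It is nonempty by~(ii). For all $n$ and all $j=(n,B)\in J_n,$ choose sets $D_j\subseteq B$ of cardinality $\kappa_n,$ pairwise disjoint. This can be done in order of increasing $n,$ since at stage $n$ at most $\kappa_n$ points have been used. Put $\Pi_n=\prod_{j\in J_n}\Sym(D_j),$ a group of cardinality $2^{\kappa_n}.$

For each $n$ and $\sigma\in T_n,$ apply (ii) with $\mu=(2^{\kappa_n})^+,$ and let $j(n,\sigma)=(n,B)$ for the set $B$ obtained. For each $\pi\in\Pi_n,$ select one of the $\mu$ extensions, $\tau(n,\sigma,\pi),$ in such a way that all the sets
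$$E(n,\sigma,\pi)=D_{j(n,\sigma)}\,p_{\tau(n,\sigma,\pi)}\qquad(n\in\omega,\ \sigma\in T_n,\ \pi\in\Pi_n)$$
are pairwise disjoint. Again we proceed in order of increasing $n.$ At stage $n$ at most $2^{\kappa_n}$ points have been used, and by separation these rule out at most $2^{\kappa_n}$ candidates.

Define $s\in S$ to act on $E(n,\sigma,\pi)$ as $p_\tau^{-1}\pi p_\tau,$ where $\tau=\tau(n,\sigma,\pi),$ and to fix all points outside these sets.

Given $\bar\pi=(\pi_n)\in\prod_n\Pi_n,$ we construct a branch of $T.$ Let $\sigma_0$ be the empty sequence. Given $\sigma_i,$ let $n_i$ be the least integer exceeding $n_0,\ldots,n_{i-1}$ with $\sigma_i\in T_{n_i},$ and put
$$j_i=j(n_i,\sigma_i),\qquad\sigma_{i+1}=\tau(n_i,\sigma_i,\pi_{n_i}).$$
By (i), some $g=g(\bar\pi)\in G$ extends all the $p_{\sigma_i}.$ Then for every $i,$
\stmt{x.gsg}{$D_{j_i}\,g=E(n_i,\sigma_i,\pi_{n_i}),$ and $gsg^{-1}$ agrees with $\pi_{n_i}$ on $D_{j_i}.$}
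Call $(j_i)_{i\in\omega}$ the \emph{itinerary} of $\bar\pi.$ The set $\mathcal J$ of all itineraries has cardinality $\leq\kappa_0.$

Partition each $D_j$ into sets $D_{j,\mathbf j}$ $(\mathbf j\in\mathcal J)$ of cardinality $|D_j|.$ We claim that for some $\mathbf j=(j_i)\in\mathcal J,$ every element of $\prod_i\Sym(D_{j_i,\mathbf j})$ extends to an element of $\langle G\cup\{s\}\rangle.$ If not, choose a counterexample $z_{\mathbf j}$ for each $\mathbf j.$ These have disjoint domains, so a single $\bar\pi\in\prod_n\Pi_n$ extends them all. If $\mathbf j$ is the itinerary of $\bar\pi$ and $g=g(\bar\pi),$ then by (\ref{x.gsg}) the element $gsg^{-1}$ extends $z_{\mathbf j},$ a contradiction. The claim and Lemma~\ref{L.product} give $G\approx S.$

For the second assertion, fix for each $n$ an injection of the power set of $\kappa_n$ into $\Pi_n.$ To $X\subseteq\kappa$ assign the sequence of images of the sets $X\cap\kappa_n.$ This gives $2^\kappa$ sequences $\bar\pi,$ any two of which differ in all but finitely many terms. Since $\cf(2^\kappa)>\kappa,$ there are $2^\kappa$ of them with a common itinerary $(j_i).$ The set $A=\bigcup_iD_{j_i}$ is large. By (\ref{x.gsg}), any two of the corresponding translates $A\,g(\bar\pi)$ intersect in a finite union of sets $E(n,\sigma,\pi),$ which is small.
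\end{proof}

\section{Stabilizers that are not narrow.}\label{S.wide}

We construct schemes in two cases. In the first, Theorem~\ref{T.sep} allows us to go back and forth as in \cite[\S\S4--6]{BS}.

\begin{lemma}\label{L.wide}
Let $G\leq S$ be closed, and suppose that $G_{(\Gamma)}$ is not narrow for any small $\Gamma\subseteq\Omega.$ Then $G$ has a scheme.
\end{lemma}
\begin{proof}
Take a ladder, and write $\Omega$ as an increasing union of sets $\Omega_n$ of cardinality $\kappa_n.$ Let $T$ consist of the finite sequences $\sigma$ with $\sigma(n)<\kappa_n$ for each $n$ in their domain. We define elements $g_\sigma\in G,$ beginning with $1$ for the empty sequence, and small sets $\Gamma_n$ and $B_n.$

Suppose $g_\sigma$ is known for all $\sigma$ of length $n.$ Let $\Gamma_n$ be the union of $\Omega_n,$ the sets $\Omega_ng_\sigma^{-1}$ for these $\sigma,$ and the sets $\Gamma_m\cup B_m$ for $m<n.$ The closed group $G_{(\Gamma_n)}$ is not narrow, and $\kappa$ is a strong limit. So Theorem~\ref{T.sep} provides a set $B_n$ of cardinality $\kappa_n,$ and elements $h_i\in G_{(\Gamma_n)}$ $(i<\kappa_n)$ separated on $B_n.$ Put $g_{\sigma^\frown i}=h_ig_\sigma.$

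For $\sigma$ of length $n,$ let $p_\sigma=g_\sigma\res\Gamma_n,$ and let $\mathcal B=\{B_n:n\in\omega\}.$ Along any branch, both $\alpha g_\sigma$ and $\alpha g_\sigma^{-1}$ are constant from length $n$ on, for each $\alpha\in\Omega_n.$ So the $g_\sigma$ converge to a permutation, which lies in $G$ and extends the $p_\sigma.$ This proves (i) of Definition~\ref{D.scheme}. For (ii), extend $\sigma$ to a sequence of length $n$ with $\kappa_n\geq\mu,$ and use $B_n$ and the immediate successors of that sequence.
\end{proof}

\section{Narrow stabilizers of large index.}\label{S.narrow}

Now suppose that $G_{(\Gamma)}$ is narrow. Then so is the stabilizer of every translate of $\Gamma.$ Consequently, elements of $G$ that have many different restrictions to $\Gamma$ must have many different restrictions to each translate. By spreading the translates out, we shall get many points at which the same elements differ.

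\begin{lemma}\label{L.index}
Let $G\leq S$ be closed, and suppose that for some small $\Gamma\subseteq\Omega$ the subgroup $G_{(\Gamma)}$ is narrow and has index $>\kappa$ in $G.$ Then $G$ has a scheme.
\end{lemma}
\begin{proof}
Let $\rho<\kappa$ be an infinite cardinal bounding $|\Gamma|$ and the cardinalities of the orbits of $G_{(\Gamma)}.$ Take a ladder with $\kappa_n^\rho=\kappa_n$ for all $n.$

We begin by finding the translates. For each proper subset $R$ of $\Gamma$ and each map $p\colon R\to\Omega,$ choose a maximal set $F_p$ of elements of $G$ which extend $p$ and carry $\Gamma-R$ to pairwise disjoint sets. Write $\Omega$ as an increasing union of sets $\Omega_n$ of cardinality $\kappa_n$ such that
\stmt{x.close}{if $p$ takes its values in $\Omega_n$ and $|F_p|\leq\kappa_n,$ then $\Gamma f\subseteq\Omega_n$ for all $f\in F_p.$}
Since $\kappa_n^\rho=\kappa_n,$ this is achieved by closing off in $\rho^+$ steps.

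By the hypothesis on the index, there is a set $X\subseteq G$ of $\kappa^+$ elements with distinct restrictions to $\Gamma.$ As $2^\rho<\kappa,$ we may assume that the sets
$$R_n=\{\gamma\in\Gamma:\gamma g\in\Omega_n\}\qquad(n\in\omega)$$
do not depend on $g\in X.$ The members of $X$ have at most $\kappa_n$ restrictions to $R_n,$ so $R_n\neq\Gamma.$

Take $g\in X$ and $p=g\res R_n.$ The set $(\Gamma-R_n)g$ is nonempty and disjoint from $\Omega_n.$ Thus (\ref{x.close}) and the maximality of $F_p$ force $|F_p|>\kappa_n.$ Multiplying $F_p$ on the right by the inverse of one of its members, we obtain
\stmt{x.K}{a set $K_n\subseteq G_{(R_n)}$ of cardinality $>\kappa_n$ such that the sets $(\Gamma-R_n)k$ $(k\in K_n)$ are pairwise disjoint.}

Next we construct the tree. (Data of the following kind are used by Shelah \cite{Sh} to sort the automorphisms of a structure of cardinality $\beth_\omega.)$ For $\alpha\in\Omega,$ let $\ell(\alpha)$ be the least $n$ with $\alpha\in\Omega_n.$ For $g\in G,$ let $c_n(g)$ consist of the partial map $g\cap(\Omega_n\times\Omega_n),$ together with the function
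$$\alpha\mapsto(\ell(\alpha g),\,\ell(\alpha g^{-1}))\qquad(\alpha\in\Omega_n).$$
There are at most $2^{\kappa_n}$ possibilities for $c_n(g).$ Call $(c_n(g))_{n\in\omega}$ the \emph{code} of $g.$

Let $X_\sigma$ be the set of $g\in X$ whose code begins with $\sigma,$ and let $T=\{\sigma:|X_\sigma|=\kappa^+\}.$ Then $|T|\leq\kappa.$ After discarding at most $\kappa$ elements of $X,$ we may assume that every finite initial segment of the code of every member of $X$ lies in $T.$ Let $p_\sigma$ be the partial map recorded in the last term of $\sigma,$ or the empty map if $\sigma$ is empty.

Given a branch of $T,$ choose $g_n\in X$ whose code agrees with that branch in the terms numbered $0,\ldots,n.$ For $\alpha\in\Omega_k,$ the number $j=\ell(\alpha g_n)$ is the same for all $n\geq k,$ and so $\alpha g_n$ is the same for all $n\geq\max(j,k).$ The same reasoning applies to $\alpha g_n^{-1}.$ Thus the $g_n$ converge in $S.$ The limit lies in $G$ and extends the $p_\sigma$ along the branch, which proves (i) of Definition~\ref{D.scheme}.

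It remains to find $\mathcal B.$ Write $T$ as an increasing union of sets $T_m$ with $|T_m|\leq\kappa_m.$ For $\sigma\in T_m,$ choose $Y_{\sigma,m}\subseteq X_\sigma$ of cardinality $\kappa_m$ whose members all agree on $R_{m+1}.$ Let $Q_m=\bigcup_{\sigma\in T_m}Y_{\sigma,m}.$ To each $k\in K_{m+1}$ attach the set
$$\{(\gamma,g,g')\in\Gamma\times Q_m\times Q_m:\ \gamma kg=\gamma kg'\}$$
and the function
$$(\gamma,g)\mapsto\max(\ell(\gamma k),\,\ell(\gamma kg))\qquad(\gamma\in\Gamma,\ g\in Q_m).$$
There are at most $2^{\kappa_m}\leq\kappa_{m+1}$ possibilities for these data. So they are constant on some $J_m\subseteq K_{m+1}$ of cardinality $\kappa_m.$ Let $\mathcal B$ consist of the sets
$$B_{m,\gamma}=\{\gamma k:k\in J_m\}\qquad(m\in\omega,\ \gamma\in\Gamma-R_{m+1}).$$
Then $|\mathcal B|\leq\rho,$ and $|B_{m,\gamma}|=\kappa_m$ by (\ref{x.K}).

To verify (ii), let $\sigma\in T$ and let $\mu<\kappa$ be infinite. Take $m$ with $\sigma\in T_m$ and $\kappa_m>\mu^\rho,$ and fix $k\in J_m.$ If $g,g'\in X$ agree on $\Gamma k,$ then $g'g^{-1}\in k^{-1}G_{(\Gamma)}k,$ a group whose orbits have cardinality $\leq\rho.$ Given $g,$ this leaves at most $\rho^\rho=2^\rho$ possibilities for $g'\res\Gamma,$ and hence for $g'.$ So the members of $Y_{\sigma,m}$ have $\kappa_m$ different restrictions to
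$$\Gamma k=R_{m+1}\cup(\Gamma-R_{m+1})k.$$
They all agree on $R_{m+1},$ and $\kappa_m>\mu^\rho.$ Hence for some $\gamma\in\Gamma-R_{m+1},$ there are $\mu$ elements $g\in Y_{\sigma,m}$ with distinct values at $\gamma k.$

By the choice of $J_m,$ these elements are separated on the whole of $B_{m,\gamma}.$ Also by that choice, for each such $g$ the sets $B_{m,\gamma}$ and $B_{m,\gamma}\,g$ lie in a single $\Omega_n.$ So a long enough initial segment $\tau$ of the code of $g$ properly extends $\sigma$ and has $B_{m,\gamma}$ in the domain of $p_\tau.$ These $\tau$ are as required.
\end{proof}

We can now assemble our main result.

\begin{theorem}\label{T.main}
Let $\kappa=|\Omega|$ be an uncountable strong limit cardinal of countable cofinality, and $G$ a closed subgroup of $S=\Sym(\Omega).$ The following are equivalent.
\\[2pt]
{\rm(a)}~$S$ is finitely generated over $G.$
\\[2pt]
{\rm(b)}~For every subgroup $H\leq G$ of index $\leq\kappa,$ the cardinalities of the orbits of $H$ have supremum $\kappa.$
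\\[2pt]
{\rm(c)}~For every small $\Gamma\subseteq\Omega,$ either $G_{(\Gamma)}$ has index $>\kappa$ in $G,$ or the cardinalities of its orbits have supremum $\kappa.$
\\[2pt]
{\rm(d)}~Some large subset of $\Omega$ has $2^\kappa$ pairwise almost disjoint translates under $G.$
\\[2pt]
{\rm(e)}~Some large subset of $\Omega$ has more than $\kappa$ such translates.
\end{theorem}
\begin{proof}
Lemma~\ref{L.narrow} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) and (d)$\Rightarrow$(e) are trivial. If (c) holds, then Lemma~\ref{L.wide} or Lemma~\ref{L.index} applies, and Lemma~\ref{L.scheme} yields both (a) and (d).

To prove (e)$\Rightarrow$(b), let $Ag_i$ $(i<\kappa^+)$ be pairwise almost disjoint translates of a large set $A.$ Suppose that $H\leq G$ has index $\leq\kappa$ and orbits of cardinality $\leq\rho,$ where $\rho<\kappa$ is infinite. We may assume that all $g_i$ lie in one coset $gH.$ Take a ladder, and color each pair $\{i,j\}$ by some $n$ with $|Ag_i\cap Ag_j|\leq\kappa_n.$ The Erd\H os--Rado theorem $(2^\rho)^+\to(\rho^+)^2_\omega$ gives $\rho^+$ indices on which the color is constant. The points of $A$ at which two of the corresponding $g_i$ agree form a small set. Any other $\alpha\in A$ has $\rho^+$ distinct images in the orbit $\alpha gH,$ a contradiction.
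\end{proof}

The alternative about the index in (c) is needed. If $K$ is a group of cardinality $\kappa,$ then $K^\omega,$ acting by translations on $\omega\times K,$ is closed and satisfies (b), although the stabilizer of $\omega\times\{1\}$ is trivial.

Theorem~\ref{T.main} and Lemma~\ref{L.narrow} give the following at once.

\begin{corollary}\label{C.join}
For $\kappa$ as in Theorem~\ref{T.main}, if $S$ is generated by at most $\kappa$ closed subgroups, then $S$ is finitely generated over one of them.\qed
\end{corollary}

The countable case of the next corollary is due to Macpherson and Praeger \cite{MP}, and the passage through stabilizers of ideals follows \cite{MN} and \cite{MP}. For arbitrary proper subgroups of infinite symmetric groups the conclusion can consistently fail \cite{BST}.

\begin{corollary}\label{C.max}
For $\kappa$ as in Theorem~\ref{T.main}, every subgroup of $S$ that is not highly transitive is contained in a maximal subgroup of $S.$
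\end{corollary}
\begin{proof}
Let $G\neq S$ be the closure of the given subgroup. By Zorn's lemma, any proper subgroup over which $S$ is finitely generated lies in a maximal subgroup. So by Theorem~\ref{T.main} we may assume that $G=RH,$ where $H$ is a narrow subgroup, $1\in R,$ and $|R|\leq\kappa.$

List the finite subsets of $R$ containing $1$ as $F_i$ $(i<\kappa),$ allowing repetitions. Choose recursively distinct points $\beta_i$ and distinct points $\gamma_i$ such that $\gamma_i\notin\beta_jF_iH$ for all $i,j<\kappa.$ Each choice need only avoid a small set, because $H$ is narrow. Then $B=\{\beta_i:i<\kappa\}$ and its complement are large, and no finite union of $G$-translates of $B$ covers $\Omega.$

Let $M$ be the stabilizer in $S$ of the ideal of sets generated by these translates. It contains $G.$ It also contains all permutations supported in $B,$ so $M\approx S$ by (\ref{x.MN}). It contains no permutation interchanging $B$ with its complement, so $M\neq S.$ Hence $M$ lies in a maximal subgroup.
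\end{proof}

\section{Uncountable cofinality.}\label{S.fail}

We now show that the hypothesis on the cofinality in Theorem~\ref{T.main} is essential.

Two of our three examples come from the following construction. Let $T$ be a set of cardinality $\kappa,$ and $\mathcal P$ a family of $\kappa$ nonempty subsets covering $T.$ For $P\in\mathcal P,$ let $O_P$ be the group of finitely supported functions $P\to\Z/2\Z,$ and take for $\Omega$ the disjoint union of the $O_P.$ Let
\stmt{x.GP}{$G_{\mathcal P}$ be the group of all functions $g\colon T\to\Z/2\Z$ whose support meets each $P\in\mathcal P$ in a finite set, acting on $O_P$ by addition of $g\res P.$}
This action is faithful. It is also closed, since a permutation in the closure acts on each $O_P$ as a translation, and these translations are compatible on the overlaps of the sets $P.$ (The use of branches of trees, and of countable subsets, to build closed groups of uncountable degree has precedents in \cite{JST} and \cite{LS}.)

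\begin{theorem}\label{T.fail}
Suppose that $\kappa=|\Omega|$ has uncountable cofinality, and that $\kappa>\aleph_1$ or $2^{\aleph_0}>\aleph_1.$ Then $S$ has a closed abelian subgroup $G\not\approx S$ which has no narrow subgroup of index $\leq\kappa.$
\end{theorem}
\begin{proof}
\emph{Case 1: $\kappa^{\aleph_0}>\kappa.$} Let $K$ be an abelian group of cardinality $\kappa,$ and let $G=K^\omega$ act on $\Omega=\omega\times K$ by translations. This group is closed. A narrow subgroup has small image in each factor, so its index is at least $\kappa^{\aleph_0}.$

Let $U\subseteq S$ be finite. List the group generated by $U$ and the direct sum of the factors as $\{l_j:j<\kappa\}.$ For each $w\in\langle G\cup U\rangle$ there is a countable set of $l_j$ such that $w$ agrees at each point with one of them: take the group generated by $U$ and the components of the elements of $G$ occurring in a word for $w.$ Choose pairwise disjoint pairs $\{\alpha_i,\beta_i\}$ $(i<\kappa)$ with $\beta_i\neq\alpha_il_j$ for all $j\leq i.$ Since $\cf(\kappa)>\omega,$ a permutation interchanging each $\alpha_i$ with $\beta_i$ is not in $\langle G\cup U\rangle.$
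\smallskip

\emph{Case 2: $\kappa^{\aleph_0}=\kappa<\kappa^{<\kappa}.$} In (\ref{x.GP}) take $T=\kappa\times\kappa.$ Let $\mathcal P$ consist of the columns $\kappa\times\{j\},$ and of the nonempty countable sets meeting each row $\{k\}\times\kappa$ at most once. Then $G=G_{\mathcal P}$ consists of the functions supported on finitely many rows. The group $L_k$ of functions supported on the $k$th row has orbits of cardinality $\leq2.$ These groups generate $G,$ so $G\not\approx S$ by Lemma~\ref{L.narrow}.

Let $H\leq G$ have index $\leq\kappa,$ and let $Z_k$ be the set of $j$ such that all members of $H\cap L_k$ vanish at $(k,j).$ Then $2^{|Z_k|}\leq\kappa.$ Given an infinite regular $\lambda\leq\kappa,$ we show that some $j$ lies outside $\lambda$ of the sets $Z_k.$ The restriction of $H$ to the $j$th column then has cardinality $\geq\lambda,$ and it follows that $H$ is not narrow.

If $\kappa$ is regular, there is $\mu<\kappa$ with $2^\mu>\kappa.$ Each $Z_k$ omits some $j<\mu,$ so $\kappa$ of them omit the same $j.$ If $\kappa$ is singular, then $\lambda\cdot\cf(\kappa)<\kappa.$ So $\lambda$ of the small sets $Z_k$ have cardinalities with a common bound below $\kappa,$ and their union is small.
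\smallskip

\emph{Case 3: $\kappa^{<\kappa}=\kappa.$} Here $\kappa$ is regular, and our hypothesis gives $\kappa\geq\aleph_2.$ Let $T$ be the tree of sequences of length $<\kappa$ with terms in $\kappa.$ By a \emph{branch} we now mean a sequence of length $\kappa.$ Let $\mathcal P$ consist of the nonempty countable antichains, and of the sets $P_\sigma$ of immediate successors of the nodes $\sigma.$ Then $G=G_{\mathcal P}$ consists of the functions whose support contains no infinite antichain. For a subset of a tree, this is equivalent to being a finite union of chains.

Let $H\leq G$ have index $\leq\kappa.$ For each branch $b,$ the characteristic function $\chi_b$ of its set of nodes lies in $G.$ Sort the branches into classes $X_i$ $(i<\kappa)$ according to the coset of $H$ containing $\chi_b.$ For some $i$ and $\sigma,$ every member of $P_\sigma$ lies on a branch in $X_i.$ Indeed, otherwise we could choose the $i$th term of a branch so as to keep it out of $X_i,$ for each $i$ in turn. The differences $\chi_b-\chi_{b'}$ $(b,b'\in X_i)$ now show that $H$ has a large orbit in $O_{P_\sigma}.$ So $H$ is not narrow.

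Now let $U\subseteq S$ be finite. Choose distinct points $\alpha_i$ $(i<\kappa)$ leaving a large complement in $\Omega.$ Let $\mathfrak M$ be an elementary submodel of cardinality $\kappa$ of a sufficiently large $H(\chi),$ with $\kappa\subseteq\mathfrak M,$ having $T,$ $\mathcal P,$ $\Omega,$ $U$ and $(\alpha_i)$ as elements. Since $\kappa^{<\kappa}=\kappa,$ all small subsets of $T$ belong to $\mathfrak M.$ By diagonalizing against $\kappa$ sequences, choose $z\in S$ such that
\stmt{x.z}{for each sequence $(W_i)_{i\in I}\in\mathfrak M$ of countable subsets of $\Omega,$ with $I\subseteq\kappa$ unbounded, we have $\alpha_iz\notin W_i$ for all sufficiently large $i\in I.$}
Suppose that $z=y_1\cdots y_d,$ with each $y_t\in G\cup U\cup U^{-1}.$ There are an ordinal $\beta_0<\kappa$ and finitely many branches such that, above height $\beta_0,$ the supports of those $y_t$ which lie in $G$ are contained in these branches. Call such a branch \emph{old} if it belongs to $\mathfrak M,$ and \emph{new} otherwise.

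For $t=0,\ldots,d$ we find in $\mathfrak M$ a stationary set $I_t\subseteq\kappa$ of ordinals of cofinality $\omega_1,$ and a sequence $(W^t_i,N^t_i)_{i\in I_t}.$ Here $W_i^t$ is a countable subset of $\Omega,$ $N_i^t$ is a countable set of nodes of height $\geq i,$ and
\stmt{x.alt}{for each $i\in I_t,$ either $\alpha_iy_1\cdots y_t\in W^t_i,$ or a new branch passes through a member of $N^t_i.$}
Let $I_0$ consist of all ordinals of cofinality $\omega_1$ between $\beta_0$ and $\kappa,$ with $W^0_i=\{\alpha_i\}$ and $N^0_i=\varnothing.$

Given stage $t<d,$ put $y=y_{t+1}.$ If $y\in U\cup U^{-1},$ replace each $W^t_i$ by $W^t_iy$ and change nothing else. If $y\in G,$ let $M_i$ be the countable set of nodes $\sigma$ such that $O_{P_\sigma}$ meets $W^t_i.$ By Fodor's lemma there are $\beta<\kappa$ and a stationary $I_{t+1}\subseteq I_t$ in $\mathfrak M$ such that for $i\in I_{t+1},$ every node of $M_i$ has height $<\beta$ or $\geq i.$ Form $N^{t+1}_i$ by adding the nodes of the second kind to $N^t_i.$ Let $W^{t+1}_i$ consist of the following points:
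\begin{itemize}
\item all points of the countable sets $O_P$ that meet $W^t_i;$
\item the points $xy,$ for $x\in W^t_i\cap O_{P_\sigma}$ with $\sigma$ of height $<\beta;$
\item the points $x+e,$ for $x\in W^t_i\cap O_{P_\sigma}$ with $\sigma$ of height $\geq i,$ and $e\in O_{P_\sigma}$ supported on the old branches.
\end{itemize}
This definition uses only the old branches and the part of the support of $y$ of height $\leq\beta,$ which is small. So the new sequence is in $\mathfrak M.$ It satisfies (\ref{x.alt}), because $y\res P_\sigma$ is supported on the old branches whenever $\sigma$ has height $>\beta_0$ and lies on no new branch.

Call a finite set of branches a \emph{cover} if, for all sufficiently large $i\in I_d,$ one of its members passes through a member of $N^d_i.$ By (\ref{x.z}) and (\ref{x.alt}), the new branches form a cover.

There are only countably many minimal covers. For otherwise $\aleph_1$ of them form a $\Delta$-system, whose root is not a cover. Since $\kappa\geq\aleph_2$ is regular, we can then find $i\in I_d$ such that each of these $\aleph_1$ covers meets $N^d_i,$ the root does not, and distinct branches occurring in them already differ below $i.$ This makes $N^d_i$ uncountable, which is impossible.

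The set of minimal covers belongs to $\mathfrak M$ and is countable, so every branch in a minimal cover belongs to $\mathfrak M.$ But some minimal cover consists of new branches, and covers are nonempty. This contradiction shows that $z\notin\langle G\cup U\rangle.$
\end{proof}

Under GCH, every infinite cardinal of countable cofinality is a strong limit. Combining Theorems~\ref{T.main} and~\ref{T.fail} with \cite[Theorem~11]{BS}, we obtain the following.

\begin{corollary}\label{C.GCH}
Suppose that $\kappa$ is a strong limit cardinal, or that {\rm GCH} holds and $\kappa$ is any infinite cardinal other than $\aleph_1.$ Then $(*)$ holds for all closed subgroups of $\Sym(\kappa)$ if and only if $\cf(\kappa)=\omega.$\qed
\end{corollary}

\section{Other criteria at regular cardinals.}\label{S.force}

One might hope to repair $(*)$ for regular $\kappa$ by a finer analysis of orbits. The next result shows that whether $G\approx S$ can depend on the surrounding universe, even when the group and all its stabilizers of small sets stay the same.

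\begin{theorem}\label{T.force}
Let $V$ satisfy {\rm GCH}, and let $\kappa$ be regular and uncountable. Let $V_1$ be obtained from $V$ by adding a Cohen real, and $V_2$ from $V_1$ by adding $\kappa^+$ Cohen subsets of $\kappa.$ Then there is a permutation group $G$ of degree $\kappa$ which is closed in both $V_1$ and $V_2,$ such that $G\approx S$ holds in $V_1$ and fails in $V_2.$
\end{theorem}
\begin{proof}
Working in $V,$ take an abelian group $K$ of cardinality $\kappa.$ Let $G=K^\kappa$ act by translations on the disjoint union $\Omega$ of the groups $K^Y,$ for nonempty countable $Y\subseteq\kappa.$ We keep these same sets $G$ and $\Omega$ in the extensions.

In either extension, an element of the closure of $G$ is given by a function $x\colon\kappa\to K$ whose restriction to every countable set of $V$ lies in $V.$ A nontrivial countable forcing followed by a countably closed forcing has the $\omega_1$-approximation property \cite[Lemma~13]{H}, an argument going back to Mitchell. This says that a subset of $V$ in the extension lies in $V$ if its intersection with every countable set of $V$ does. So $x\in V,$ and $G$ is closed in both models.

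Identify the part of $\Omega$ coming from singletons $Y$ with $\kappa\times K.$ In $V,$ use $K$ to index the $\kappa$ pairs $(C,\dot p),$ where $C\subseteq\kappa$ is countable and $\dot p$ is a nice Cohen name for a subset of $C\times C.$ In $V_1,$ let $p_k$ be the value of the $k$th name, extended by the identity, if that value is a permutation of the corresponding $C.$ Otherwise let $p_k=1.$ Define $s\in S$ by $(i,k)s=(ip_k,k)$ on $\kappa\times K,$ and let $s$ fix the rest of $\Omega.$

Let $z\in V_1$ be a permutation of $\kappa.$ Since Cohen forcing is countable, there is in $V$ a partition of $\kappa$ into countable $z$-invariant sets $C.$ Restricting a name for $z$ to each of them, we get $x\in G,$ constant on each $C,$ such that $ip_{x(i)}=iz$ for all $i.$ Then $xsx^{-1}$ sends $(i,0)$ to $(iz,0).$ By (\ref{x.MN}), $G\approx S$ in $V_1.$

In $V_2,$ any finite $U\subseteq S$ lies in the extension of $V_1$ by some $\kappa$ of the Cohen subsets, by the $\kappa^+$-chain condition. That model contains every element of $\langle G\cup U\rangle,$ but not every element of $S.$
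\end{proof}

The models $V_1$ and $V_2$ both satisfy GCH, and have the same cardinals and the same sequences of length $<\kappa.$ Hence no condition on the orbits and indices of the stabilizers of small sets can be proved in ZFC${}+{}$GCH to characterize $G\approx S.$ Nor can a condition which, like (e) of Theorem~\ref{T.main}, persists in extensions that preserve cardinals.

\section{Further questions.}\label{S.q}

Our results decide $(*)$ except in the following two situations.

\begin{question}
Is it consistent that $(*)$ holds for all closed subgroups when $\kappa=\aleph_1=2^{\aleph_0}$? Can it hold when $\kappa$ has countable cofinality but is not a strong limit?
\end{question}

In the second situation one would need $\kappa^{\aleph_0}=2^\kappa.$ Otherwise the group $K^\omega$ of \S\ref{S.fail} is a counterexample by cardinality.

At singular cardinals of uncountable cofinality, our examples refute $(*)$ but do not decide the second criterion of Theorem~\ref{T.main}.

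\begin{question}
Assume {\rm GCH}, and let $\kappa$ be singular of uncountable cofinality. Are conditions {\rm(a)} and {\rm(e)} of Theorem~\ref{T.main} equivalent for closed $G$?
\end{question}

Finally, we have studied only the class of $S$ under the equivalence relation of \cite{BS}. For $\kappa$ as in Theorem~\ref{T.main}, every closed subgroup outside that class is generated by at most $\kappa$ elements over a closed subgroup with orbits of bounded cardinality. We leave open the classification of these groups.

\end{document}
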